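\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Uniqueness of monostable steady states]{Uniqueness of monostable steady states in exterior-star and transverse domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

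\begin{abstract}
We prove uniqueness theorems for positive bounded solutions of $-\Delta u=f(u)$ with Dirichlet data and monostable $f$. Outside an arbitrary closed star-shaped set, exactly one solution tends to $1$ far from the boundary, however degenerate $f$ is at $0$. It is the only solution if $f'(0)>0$ or $d=2$. For compact obstacles and $f(s)\sim s^\beta$, the sharp threshold for uniqueness is $\beta=d/(d-2)$. When $f'(0)>0$, we also prove uniqueness whenever a nearly conformal vector field crosses the boundary transversally. This one criterion contains the three main uniqueness theorems of Berestycki and Graham, and it covers all convex domains of large inradius. Finally, on any epigraph, uniqueness fails for at most countably many dilations.
\end{abstract}

\maketitle

\section{Overview and main results}

A population that diffuses and reproduces in a habitat $\Omega\subset\R^d$ with lethal boundary is at equilibrium when its density satisfies
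\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For a general monostable $f$, the number of equilibria depends on the shape of $\Omega$. Berestycki and Graham~\cite{BG} proved uniqueness outside certain strongly star-shaped sets, in large dilations of a fixed domain, and in epigraphs that are asymptotically uniformly Lipschitz. Recently, Ji and Wu~\cite{JW} extended the first result to all star-shaped obstacles. Ji~\cite{Ji} showed that uniqueness holds in all planar epigraphs but can fail in epigraphs when $d\geq3$. These works assume that $\Omega$ is uniformly $C^{2,\gamma}$ and, apart from~\cite{Ji}, that $f'(0)>0$. Here we remove both hypotheses from the exterior-star theory, and we establish uniqueness in a class of domains that is new even in the smooth setting.

Throughout, $d\geq2$, and a \emph{domain} is any nonempty connected open set $\Omega\subsetneq\R^d$. We call a reaction $f\in C^1([0,\infty))$ \emph{monostable} if
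\begin{equation}\tag{M}
f(0)=f(1)=0,\qquad f|_{(0,1)}>0,\qquad f|_{(1,\infty)}<0,\qquad f'(1)<0.
\end{equation}
As in~\cite{BG}, it is \emph{positive} if in addition $f'(0)>0$. All our reactions are monostable.

Since $\partial\Omega$ may be rough, we impose the boundary condition weakly. Let $\HH(\Omega)$ be the space of bounded functions $u$ on $\R^d$ that vanish outside $\Omega$ and satisfy $\zeta u\in H_0^1(\Omega)$ for all $\zeta\in C_c^\infty(\R^d)$. By a \emph{solution} of \eqref{eq:main} we always mean a function $u\in C^2(\Omega)\cap\HH(\Omega)$ that is positive and satisfies the equation in $\Omega$. Every positive bounded classical solution in $C(\overline\Omega)$ qualifies, by Caccioppoli's inequality for $(u-\delta)_+$. Conversely, solutions tend to $0$ at all boundary points that are regular in the sense of Wiener. So the two notions agree in the domains of \cite{BG,JW,Ji}.

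\medskip
Our first results concern star-shaped obstacles.

\begin{definition}
A domain $\Omega$ is \emph{exterior-star} if $\Omega^\cc$ is star-shaped. A solution $u$ is \emph{saturated} if $u(x)\to1$ as $\dist(x,\Omega^\cc)\to\infty$.
\end{definition}

\begin{theorem}\label{thm:ES}
Let $\Omega$ be exterior-star and let $f$ be monostable. Then \eqref{eq:main} has exactly one saturated solution. If $f$ is positive, or if $d=2$, there is no other solution.
\end{theorem}

This contains \cite[Theorem~1.1]{BG} and \cite[Theorem~1.1]{JW} in every dimension $d\geq2$. The obstacle may be unbounded and may have cusps, slits, or irregular points. The reaction may vanish to infinite order at $0$, like the Arrhenius rate $(1-s)e^{-1/s}$.

When $d\geq3$ and $f'(0)=0$, unsaturated solutions can appear. For compact obstacles we find the exact order of vanishing at which this first happens.

\begin{theorem}\label{thm:critical}
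Let $d\geq3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega^\cc$ is compact and star-shaped and $\liminf_{s\searrow0}s^{-d/(d-2)}f(s)>0$, then \eqref{eq:main} has exactly one solution.
\item For each $\beta>\frac{d}{d-2}$, there is a monostable $f$ of class $C^{1,\gamma}$ with $f(s)\sim cs^\beta$ as $s\searrow0$, for some $c,\gamma>0$, such that \eqref{eq:main} has at least two solutions in the exterior of a ball.
\end{enumerate}
\end{theorem}

Berestycki and Graham asked whether their theorems persist for $f(s)\sim cs^\beta$ up to some critical exponent $\beta_d$ \cite[\S8.4, Open Question~6]{BG}. Theorems~\ref{thm:ES} and~\ref{thm:critical} settle this for their Theorem~1.1: we have $\beta_2=\infty$, and $\beta_d=\frac d{d-2}$ for $d\geq3$, with uniqueness at the endpoint.

\medskip
We turn to a geometric criterion of much wider scope. A unit vector $\nu$ is an \emph{inner normal} at $p\in\partial\Omega$ if $B_r(p+r\nu)\subset\Omega$ for some $r>0$. On a $C^1$ boundary, only the usual inward normal can have this property.

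\begin{definition}\label{def:transverse}
Given $\eps\geq0$, a domain $\Omega$ is \emph{$\eps$-transverse} if there is a vector field $\xi(x)=Ax+\eta(x)$ on $\R^d$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is a matrix with $A+A^\top=2aI$ for some $a\geq0$, and $\Lip\eta\leq\eps$;
\item $\xi(p)\cdot\nu\geq1$ for every $p\in\partial\Omega$ and every inner normal $\nu$ at $p$.
\end{enumerate}
\end{definition}

No bound is placed on $|A|$ or $|\eta|$, so $\xi$ may meet the boundary at arbitrarily small angles.

\begin{theorem}\label{thm:transverse}
For every positive reaction $f$, there exists $\eps_*(f,d)>0$ such that \eqref{eq:main} has exactly one solution in every $\eps_*$-transverse domain.
\end{theorem}

Strongly exterior-star domains, large dilations, and asymptotically uniformly Lipschitz epigraphs are all $\eps_*$-transverse (Sections~\ref{sec:examples} and~\ref{sec:epigraphs}). Thus Theorem~\ref{thm:transverse} yields the uniqueness statements of \cite[Theorems~1.1--1.3, 2.1, and~4.2]{BG} at once. It also has the following consequences.

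\begin{corollary}\label{cor:examples}
If $f$ is positive, then \eqref{eq:main} has exactly one solution in each of these cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is convex and contains a ball of radius $1/\eps_*$. More generally, $\Omega$ is star-shaped about every point of such a ball.
\item $\Omega=\kappa\Omega_0$, where $\Omega_0$ has uniformly Lipschitz boundary and $\kappa\geq\underline\kappa(f,\Omega_0)$.
\item $\Omega=\{x_d>\phi(x')\}$, where $\phi\colon\R^{d-1}\to\R$ is locally Lipschitz and, for some $C\geq0$,
\[
|\nabla\phi(x')|\leq C+\eps_*\,|(x',\phi(x'))|\quad\text{for a.e. }x'.
\]
\end{enumerate}
\end{corollary}

The threshold in (i) does not depend on the shape or diameter of $\Omega$. In particular, uniqueness holds in every convex epigraph in every dimension; \cite[Corollary~1.4]{BG} treats $d=2$. Part (ii) extends the dilation theorem of~\cite{BG} to domains with corners. Part (iii) relaxes the bounded slope required by Berestycki, Caffarelli, and Nirenberg~\cite{BCN} to slopes of sublinear growth.

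By Ji's examples, some condition on an epigraph is needed when $d\geq3$. Our last result shows that all such examples are exceptional.

\begin{theorem}\label{thm:generic}
Let $f$ be positive and let $\Omega$ be the epigraph of a continuous function on $\R^{d-1}$. Then \eqref{eq:main} has exactly one solution in $\kappa\Omega$ for all $\kappa>0$ outside an at most countable set.
\end{theorem}

None of the proofs of these four theorems passes to a limit domain at infinity, which is why uniform smoothness plays no role. We now describe the two methods involved and their relation to earlier work.

\subsubsection*{Energy comparison}
The proof of Theorem~\ref{thm:ES} follows the plan of Ji and Wu~\cite{JW}: show that the extremal solutions minimize energy, then compare one with a dilation of the other by exchanging parts of their graphs. Their comparison uses $f'(0)>0$ to make the energy gain quadratic. For degenerate $f$, that gain is negligible where the solutions are small. We instead retain the gradient term in the exchange and combine it with the fact that this region has density zero. We also replace their calibration by a sweeping argument in $H^1$, based on the small-volume maximum principle of Berestycki and Nirenberg~\cite{BN}. In the plane we use moving spheres, which were applied in star-shaped geometry in~\cite{RZ}. The exponent $\frac{d}{d-2}$ enters through a known Liouville theorem~\cite{AS}. For planar epigraphs, Ji~\cite{Ji} has treated degenerate reactions satisfying $f(s)\geq cs^2$ near $0$.

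\subsubsection*{Sliding}
The sliding arguments of \cite{BN,BCN,BG} use translations and dilations, which send solutions to subsolutions. The flow in Definition~\ref{def:transverse} does not. However, it opens a gap at the boundary, and we spend that gap on a sup-convolution of $\log u$ that makes up for the distortion. Sup-convolutions of variable radius go back to Caffarelli~\cite{Caffarelli}, and the doubling of variables is standard in the theory of viscosity solutions~\cite{CIL}. The gain we extract is akin to that in Bernstein-type gradient estimates \cite{LY,Barles}. For large dilations of smooth bounded domains, uniqueness theorems go back to \cite{Angenent,Dancer,CS}.

\subsubsection*{Other reactions and boundary conditions}
Bistable reactions behave differently, and can have infinitely many solutions outside a ball~\cite{BGW}. For KPP reactions in general domains, see Rossi and Tough~\cite{RT}. For large dilations with Robin data, see Sun and Zhang~\cite{SZ}.

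\subsection*{Organization}
Section~\ref{sec:prelim} collects tools valid in any domain. We prove Theorems~\ref{thm:ES} and~\ref{thm:critical}(i) in Section~\ref{sec:ES} and Theorem~\ref{thm:transverse} in Section~\ref{sec:transverse}. Section~\ref{sec:epigraphs} treats epigraphs, and Section~\ref{sec:open} lists questions that remain. Appendix~\ref{app:radial} contains two radial constructions, including the proof of Theorem~\ref{thm:critical}(ii).

\section{Solutions in rough domains}\label{sec:prelim}

Let $L$ be the Lipschitz constant of $f$ on $[0,1]$, and write
\[
\Omega[R]:=\{x\in\Omega:\dist(x,\Omega^\cc)>R\}.
\]
Sub- and supersolutions are understood in the weak $H^1_{\mathrm{loc}}$ sense and take values in $[0,1]$. If $u\in\HH(\Omega)$ and $|u|+|\Delta u|\leq C_0$ in $\Omega$, Caccioppoli's inequality gives
\begin{equation}\label{eq:Cacc}
\int_{B_r}|\nabla u|^2\leq C(C_0,d)(1+r)^d.
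\end{equation}
In particular, a pointwise limit of functions obeying such bounds uniformly lies in $\HH(\Omega)$.

\begin{lemma}\label{lem:maximal}
Every solution of \eqref{eq:main} satisfies $u\leq1$ and is a subsolution in all of $\R^d$. Moreover, there is a function $\ou$, either zero or a solution, that lies above every subsolution in $\HH(\Omega)$.
\end{lemma}

\begin{proof}
Suppose $w\in\HH(\Omega)$ and $-\Delta w+cw\leq0$ in $\Omega$ for some $c>0$. Testing with $\zeta^2w_+$ gives $c\int\zeta^2w_+^2\leq\int|\nabla\zeta|^2w_+^2$. Letting $\zeta$ approach $e^{-\sigma|x|}$ with $0<\sigma<\sqrt c$, we find $w\leq0$. This maximum principle applies to $w=(u-1)_+$, since $f(s)\leq-c(s-1)$ on bounded subsets of $[1,\infty)$. So $u\leq1$. Testing the equation with $\varphi\min\{u/\delta,1\}$ for $0\leq\varphi\in C_c^\infty(\R^d)$ and sending $\delta\to0$, we see that $u$ is a subsolution in $\R^d$.

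Next, set $u_0=1$ and let $u_{n+1}\in\HH(\Omega)$ solve $(-\Delta+L)u_{n+1}=f(u_n)+Lu_n$; this function is obtained by exhausting $\Omega$ with the sets $\Omega\cap B_k$. By the maximum principle above, the $u_n$ decrease and stay above every subsolution in $\HH(\Omega)$. Their limit $\ou$ satisfies the equation, so it is zero or positive by the strong maximum principle.
\end{proof}

Solutions need not be continuous across $\partial\Omega$, so we use the following form of the sweeping principle. Its differential inequality holds whenever $w_t$ is a subsolution minus a supersolution.

\begin{lemma}\label{lem:sweep}
Let $D$ be a bounded domain and $I$ an interval. Let $(w_t)_{t\in I}\subset H^1(D)$ depend continuously on $t$ in $L^1(D)$. Suppose that for each $t$,
\[
-\Delta w_t\leq L|w_t|\ \text{ in }D,\qquad (w_t)_+\in H_0^1(D),\qquad w_t\not\equiv0.
\]
If $w_t\leq0$ for one $t\in I$, then $w_t\leq0$ for all $t\in I$.
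\end{lemma}

\begin{proof}
The set of $t$ with $w_t\leq0$ is closed in $I$. If $s$ belongs to it, then $w_s<0$ a.e.\ by the weak Harnack inequality \cite[Theorem~8.18]{GT}. Hence $|\{w_t>0\}|\to0$ as $t\to s$. Testing with $(w_t)_+$ and using the Faber--Krahn inequality,
\[
\int|\nabla(w_t)_+|^2\leq L\int(w_t)_+^2\leq C_dL\,|\{w_t>0\}|^{2/d}\int|\nabla(w_t)_+|^2.
\]
So $w_t\leq0$ for $t$ near $s$, and the set is also open.
\end{proof}

Let $W(s):=\int_s^1f$ for $s\in[0,1]$, extended by constants to a $C^1$ function on $\R$. For $\lambda>0$, define
\[
E_\lambda(u;D):=\int_D\Big(\frac12|\nabla u|^2+\lambda W(u)\Big).
\]
Suppose $r\geq2$ and $0\leq z\leq1$ minimizes $E_1(\,\cdot\,;B_r)$ subject to its own boundary values. Comparison with $\max\{z,\min\{1,r-|x|\}\}$ gives $E_1(z;B_{r-1})\leq Cr^{d-1}$, and so
\begin{equation}\label{eq:large}
W\Big(\sup_{B_r}z\Big)\leq C/r.
\end{equation}
In particular, let $\omega_r$ minimize $E_1(\,\cdot\,;B_r)$ over $H_0^1(B_r)$. For large $r$ it is a solution in $B_r$, and it is radially decreasing by~\cite{GNN}. Thus
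\begin{equation}\label{eq:bump}
\max\omega_r=\omega_r(0)<1\qquad\text{and}\qquad\omega_r(0)\to1\ \text{ as }r\to\infty.
\end{equation}

\begin{lemma}\label{lem:deep}
Let $u$ be a solution of \eqref{eq:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is positive and $s\in(0,1)$, then $u\geq s$ in $\Omega[R]$ for some $R=R(f,d,s)$.
\item Suppose that for every $R>0$, the set $\Omega[R]$ is nonempty and connected and $\sup_{\Omega[R]}u=1$. Then $u$ is saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma~2.7]{BG}. Its proof compares $u$ with multiples of the principal eigenfunction of an interior ball and makes no use of $\partial\Omega$.

For (ii), fix a large $r$. Harnack's inequality for $1-u$ provides $x_0\in\Omega[2r]$ with $u>\max\omega_r$ in $B_r(x_0)$. Given a path $\gamma$ in $\Omega[r]$ starting at $x_0$, apply Lemma~\ref{lem:sweep} to $\omega_r-u(\,\cdot+\gamma(t))$ in $B_r$. We obtain $u\geq\omega_r(0)$ in $\Omega[r]$, and \eqref{eq:bump} completes the proof.
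\end{proof}

\section{Exterior-star domains}\label{sec:ES}

\subsection{Extremal solutions minimize energy}
We call $u\in\HH(\Omega)$ a \emph{$\lambda$-minimizer in $\Omega$} if $0\leq u\leq1$ and
\[
E_\lambda(u;B)\leq E_\lambda(u+\psi;B)\quad\text{for all balls $B$ and all }\psi\in C_c^\infty(\Omega\cap B).
\]
By density, we may then take $\psi=\zeta h$ with $h\in\HH(\Omega)$ and $\zeta$ Lipschitz and compactly supported in $B$. A $\lambda$-minimizer satisfies $-\Delta u=\lambda f(u)$ in $\Omega$, and hence \eqref{eq:Cacc}.

It is convenient to treat epigraphs at the same time. Set $S_tx:=e^tx$ if $\Omega^\cc$ is star-shaped about $0$, and $S_tx:=x+te_d$ if $\Omega$ is the epigraph of a continuous function. In both cases $S_t\Omega\subset\Omega$ for $t\geq0$. Moreover, $\dist(S_tx,\Omega^\cc)$ is nondecreasing in $t$ and tends to infinity locally uniformly in $x\in\Omega$. Pushing paths forward by $S_t$, we see that each $\Omega[R]$ is nonempty and connected.

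\begin{proposition}\label{prop:min}
Let $\Omega$ be exterior-star or the epigraph of a continuous function. There are saturated solutions $\uu$ and $\ou$, both $1$-minimizers in $\Omega$, such that $\uu\leq u\leq\ou$ for every saturated solution $u$.
\end{proposition}

\begin{proof}
Take $\ou$ from Lemma~\ref{lem:maximal}. It lies above every translate of $\omega_r$ supported in $\Omega$, so it is a saturated solution. If $\ou\equiv1$ in $\Omega$, it is clearly a minimizer; assume otherwise. For $t\geq0$, the function $v_t:=\ou\circ S_{-t}$ lies in $\HH(\Omega)$ and is a subsolution in $\R^d$, because $f\geq0$. So $v_t\leq\ou$, and therefore $v_t$ is nonincreasing in $t$.

We claim that $v_t\to0$ in $L^\infty_{\mathrm{loc}}(\R^d)$ as $t\to\infty$. This is clear for epigraphs. In the exterior-star case, $-\Delta v_t\leq e^{-2t}f(v_t)$, so $h:=\lim v_t$ is bounded, subharmonic in $\R^d$, and invariant under dilations. Its mean over $B_r$ is a constant $c$. For a.e.\ $x$, the value $h(x)$ is at most the mean of $h$ over $B_r(x)$, which tends to $c$ as $r\to\infty$. Hence $h=c$ a.e. If $c>0$, then $\mathbf 1_\Omega=\min\{\ou/c,1\}$ is a subsolution in $\HH(\Omega)$, which forces $\ou\equiv1$. So $h=0$. The local maximum principle \cite[Theorem~8.17]{GT}, applied to $-\Delta v_t\leq Lv_t$, now gives the claim.

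It follows that $v_t\not\equiv\ou$ for $t>0$, since otherwise $v_{nt}=\ou$ for all $n$. By the weak Harnack inequality, $\ou-v_t$ has a positive essential infimum on each compact subset of $\Omega$.

Let $D\Subset\Omega$ be a smooth domain and let $z$ minimize $E_1(\,\cdot\,;D)$ over $\ou+H_0^1(D)$. Then $z\in C(\overline D)$ takes values in $[0,1]$ and satisfies $-\Delta z=f(z)$. Being superharmonic, it has a positive minimum. The function equal to $\max\{z,\ou\}$ in $D$ and to $\ou$ elsewhere is a subsolution in $\HH(\Omega)$, so $z\leq\ou$. On the other hand, $v_t-z$ is negative near $\partial D$ for each $t>0$, and negative in all of $D$ for large $t$. Lemma~\ref{lem:sweep} gives $v_t\leq z$ for all $t>0$, whence $\ou\leq z$. Thus $z=\ou$. As $D$ was arbitrary, $\ou$ is a $1$-minimizer.

To construct $\uu$, exhaust $\Omega$ by smooth domains $D_n\Subset\Omega$ and let $z_n$ minimize $E_1(\,\cdot\,;D_n)$ over $H_0^1(D_n)$. Then $z_n\geq0$ and $\max z_n<1$. If $u$ is a saturated solution, the functions $u\circ S_t$ for $t\geq0$ are positive supersolutions in $\Omega$ and tend to $1$ uniformly on $D_n$. Lemma~\ref{lem:sweep}, applied to $z_n-u\circ S_t$, gives $z_n\leq u$. By \eqref{eq:Cacc} and interior estimates, a subsequence of $(z_n)$ converges in $C^2_{\mathrm{loc}}(\Omega)$ to some $\uu\in\HH(\Omega)$. This limit is a $1$-minimizer and lies below every saturated solution. Each $\Omega[R]$ contains arbitrarily large balls, so \eqref{eq:large} yields $\sup_{\Omega[R]}\uu=1$. Hence $\uu$ is positive, and it is saturated by Lemma~\ref{lem:deep}(ii).
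\end{proof}

\subsection{Comparing minimizers}
The next estimate uses the same competitors as the comparison principle in~\cite{JW}. By averaging over the position of a wide cutoff, we control the gradient at every scale and need nothing from $f$ except its sign.

\begin{lemma}\label{lem:exchange}
Let $0<\lambda<1$. Suppose $u$ is a $1$-minimizer in $\Omega$ and $v$ is a $\lambda$-minimizer in a domain $\Omega'\subset\Omega$. Set $w:=(v-u)_+$ and $m:=\int_u^{u+w}f\geq0$. Then for all $R>0$,
\begin{equation}\label{eq:exchange}
\int_{\R^d}\big(|\nabla w|^2+m\big)e^{-|x|/R}\leq\frac{C}{(1-\lambda)^2R^2}\int_{\R^d}w^2e^{-|x|/R},
\end{equation}
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Since $0\leq w\leq v$, we have $w\in\HH(\Omega')\subset\HH(\Omega)$. Let $\sigma:=(1-\lambda)/6$ and $\ell:=\sigma R$. Given $r>0$, put
\[
s:=\frac{r-|x|}{\ell}\qquad\text{and}\qquad\psi:=\min\{s_+,1\}\,w.
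\]
Compare $u$ with $u+\psi$ and $v$ with $v-\psi$. Adding the two inequalities, we obtain
\[
\int_{\R^d}\Big[\nabla\psi\cdot\nabla(w-\psi)+\int_u^{u+\psi}f-\lambda\int_{v-\psi}^vf\Big]\leq0.
\]
The bracket vanishes where $s<0$ and equals $(1-\lambda)m$ where $s>1$. Where $0<s<1$, it is at least
\[
s(1-s)|\nabla w|^2-\ell^{-1}w|\nabla w|-\ell^{-2}w^2-m.
\]
Multiply by $e^{-r/R}=e^{-|x|/R}e^{-\sigma s}$ and integrate in $r$; Fubini's theorem applies by \eqref{eq:Cacc}. Because
\[
\int_0^1s(1-s)e^{-\sigma s}\,ds\geq\frac18\qquad\text{and}\qquad(1-\lambda)\int_1^\infty e^{-\sigma s}\,ds=6e^{-\sigma}\geq2,
\]
we find
\[
\int_{\R^d}\Big(\frac18|\nabla w|^2-\ell^{-1}w|\nabla w|-\ell^{-2}w^2+m\Big)e^{-|x|/R}\leq0.
\]
The bound $\ell^{-1}w|\nabla w|\leq\frac1{16}|\nabla w|^2+4\ell^{-2}w^2$ now gives \eqref{eq:exchange}.
\end{proof}

\begin{proposition}\label{prop:saturated}
If $\Omega$ is exterior-star, then $\uu=\ou$.
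\end{proposition}

\begin{proof}
Place a star center at the origin and fix $\kappa>1$. Then $v:=\ou(\,\cdot\,/\kappa)$ is a $\kappa^{-2}$-minimizer in $\kappa\Omega\subset\Omega$. Define $w$ and $m$ as in Lemma~\ref{lem:exchange} with $u=\uu$. It suffices to show that $w\equiv0$, for then $\ou\leq\uu$ in the limit $\kappa\searrow1$.

Let $Z:=\{x\in\Omega:\uu(x)<1/2\}$. On $[1/2,1]$ we have $f(s)\geq c(1-s)$, and $w$ vanishes outside $\Omega$. Therefore
\begin{equation}\label{eq:outsideZ}
m\geq\frac c2\,w^2\quad\text{in }\R^d\setminus Z.
\end{equation}
A ray from the origin either misses $\Omega$ or eventually stays in any given $\Omega[R]$. Since $\uu$ is saturated, it follows that $\mathbf 1_Z(rx)\to0$ as $r\to\infty$ for every $x$. By dominated convergence,
\begin{equation}\label{eq:thin}
|Z\cap B_r|=o(r^d).
\end{equation}

Suppose $w\not\equiv0$, and let $I(R):=\int w^2e^{-|x|/R}$. As $0<I(R)\leq CR^d$, there is a sequence of radii $R\to\infty$ along which $I(2R)\leq2^{d+1}I(R)$. We restrict to these radii. Choose $k$ with $e^{-k/2}=2^{-d-2}$ and write $B:=B_{kR}$. Then
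\[
\int_{\R^d\setminus B}w^2e^{-|x|/R}\leq e^{-k/2}I(2R)\leq\frac12I(R),
\]
so $I(R)\leq2\int_Bw^2$. Thus \eqref{eq:exchange} yields
\begin{equation}\label{eq:doubling}
\int_B\big(|\nabla w|^2+m\big)\leq\frac C{R^2}\int_Bw^2
\end{equation}
with $C$ independent of $R$. By \eqref{eq:outsideZ}, $\int_{B\setminus Z}w^2\leq CR^{-2}\int_Bw^2$. Now fix $p>2$ such that $H^1(B_1)$ embeds in $L^p(B_1)$. The H\"older and Sobolev inequalities, together with \eqref{eq:thin} and \eqref{eq:doubling}, give
\[
\int_{B\cap Z}w^2\leq C\Big(\frac{|B\cap Z|}{|B|}\Big)^{1-2/p}\int_B\big(w^2+R^2|\nabla w|^2\big)\leq o(1)\int_Bw^2.
\]
Adding the two bounds, $0<\int_Bw^2\leq o(1)\int_Bw^2$, which is absurd.
\end{proof}

\subsection{Excluding unsaturated solutions}
It remains to decide when all solutions are saturated. In the plane, conformal invariance settles the matter.

\begin{lemma}\label{lem:plane}
If $d=2$ and $\Omega$ is exterior-star, then every solution is saturated.
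\end{lemma}

\begin{proof}
Let $0$ be a star center. If $\Omega^\cc=\{0\}$, then $u$ is bounded and superharmonic in the punctured plane. It is thus constant, so $u\equiv1$. Otherwise, every boundary point lies on a nondegenerate segment in $\Omega^\cc$ and is therefore regular. So $u$ vanishes continuously on $\partial\Omega$, and $0<u<1$ in $\Omega$.

For $\rho>0$ and $x\in\Omega\cap B_\rho$, the point $\rho^2x/|x|^2$ lies in $\Omega$. Set $u_\rho(x):=u(\rho^2x/|x|^2)$ and $w_\rho:=u-u_\rho$. Since $-\Delta u_\rho=(\rho/|x|)^4f(u_\rho)>f(u_\rho)$, we have
\begin{equation}\label{eq:circles}
-\Delta w_\rho<L|w_\rho|\ \text{ in }\Omega\cap B_\rho\qquad\text{and}\qquad\limsup w_\rho\leq0\ \text{ at }\partial(\Omega\cap B_\rho).
\end{equation}
Test with $(w_\rho-\delta)_+$, use the Faber--Krahn inequality as in Lemma~\ref{lem:sweep}, and let $\delta\to0$. We find that $w_\rho\leq0$ whenever $|\{w_\rho>0\}|$ is below a constant depending only on $L$. This applies to all small $\rho$, so
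\[
\rho_*:=\sup\{\rho: w_{\rho'}\leq0\text{ for all }\rho'\leq\rho\}>0.
\]
Suppose $\rho_*<\infty$. Then $w_{\rho_*}\leq0$, and the strict inequality in \eqref{eq:circles} forbids an interior zero. By dominated convergence, $|\{w_\rho>0\}|\to0$ as $\rho\searrow\rho_*$. This contradicts the definition of $\rho_*$.

So $\rho_*=\infty$; that is, $u(\kappa x)\geq u(x)$ for all $x\in\Omega$ and $\kappa\geq1$. Given a ball $B_r(x_0)\Subset\Omega$, we deduce that $u\geq c>0$ in $B_{\kappa r}(\kappa x_0)$ for all $\kappa\geq1$. Any subsequential limit of $u(\,\cdot+\kappa x_0)$ as $\kappa\to\infty$ is then a positive superharmonic function on $\R^2$ that satisfies the equation. It must be the constant $1$, and Lemma~\ref{lem:deep}(ii) shows that $u$ is saturated.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ES}}]
By Propositions~\ref{prop:min} and~\ref{prop:saturated}, there is exactly one saturated solution. All solutions are saturated if $f$ is positive, by Lemma~\ref{lem:deep}(i), or if $d=2$, by Lemma~\ref{lem:plane}.
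\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:critical}(i)}]
Suppose a solution $u$ is not saturated. By Lemma~\ref{lem:deep}(ii), $\sup_{\Omega[R]}u<1$ for some $R$. Since $\Omega^\cc$ is compact, the hypothesis on $f$ gives $-\Delta u\geq cu^{d/(d-2)}$ outside a ball, for some $c>0$. But this inequality has no positive solution in the exterior of a ball \cite[Theorem~2.1]{AS}. So every solution is saturated, and Theorem~\ref{thm:ES} applies.
\end{proof}

\section{Transverse domains}\label{sec:transverse}

In this section $f$ is positive. The proof of Theorem~\ref{thm:transverse} has two ingredients: a flow that pushes $\Omega$ away from its boundary with little distortion, and a penalty function that defines the sup-convolution. We write $\langle y\rangle:=(1+|y|^2)^{1/2}$.

\subsection{The flow and the penalty}

\begin{lemma}\label{lem:flow}
Given $T>0$, there exist $C,\eps_0>0$ depending only on $d$ and $T$ with the following property. If $\Omega$ is $\eps$-transverse and $0<\eps\leq\eps_0$, there are a smooth flow $\Phi_t$ on $\R^d$, numbers $\kappa_t\geq1$, and orthogonal matrices $Q_t$ such that for $0\leq t\leq T$,
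\begin{gather}
\dist(\Phi_t(y),\Omega^\cc)\geq2t\quad\text{for all }y\in\Omega,\label{eq:gap}\\
|D\Phi_t-\kappa_tQ_t|\leq C\eps\kappa_tt,\qquad|\Delta\Phi_t|\leq C\eps\kappa_t^2t,\label{eq:distortion}\\
|\partial_t\Phi_t(y)|+|\partial_t^2\Phi_t(y)|+|\partial_tD\Phi_t(y)|\leq C'\langle y\rangle,\label{eq:growth}
\end{gather}
where $C'$ may depend on $\Omega$. Moreover, every point of $\partial\Omega$ is regular.
\end{lemma}

\begin{proof}
Mollifying $\eta$ at unit scale changes it by at most $\eps\leq1/2$. After doing so and multiplying $\xi$ by $6$, we may assume that $\xi$ is smooth, $\xi\cdot\nu\geq3$ for all inner normals, and $|D\eta|+|D^2\eta|\leq C\eps$. Let $\Phi_t$ be the flow of $\xi$. Write $e^{tA}=\kappa_tQ_t$, where $\kappa_t=e^{at}$ and $Q_t$ is orthogonal.

Fix $y\in\Omega$ and let $\delta(t):=\dist(\Phi_t(y),\Omega^\cc)$, a locally Lipschitz function. Suppose $\delta$ is positive and differentiable at $t$. Let $p\in\partial\Omega$ be nearest to $x:=\Phi_t(y)$, so that $x=p+\delta(t)\nu$ for an inner normal $\nu$ at $p$. We have $\delta(s)\leq|\Phi_s(y)-p|$ with equality at $s=t$, so
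\[
\delta'(t)=\xi(x)\cdot\nu\geq\xi(p)\cdot\nu+(a-C\eps)\delta(t)\geq3-C\eps\delta(t).
\]
If $\eps_0$ is small, then $\delta'\geq2$ a.e.\ on $\{0<\delta\leq2T\}$. Since $\delta(0)>0$, this proves \eqref{eq:gap}.

Next, $\partial_tD\Phi_t=(A+D\eta)D\Phi_t$, so $|D\Phi_t|\leq e^{(a+C\eps)t}\leq C\kappa_t$. The first bound in \eqref{eq:distortion} follows from
\[
D\Phi_t-e^{tA}=\int_0^te^{(t-s)A}D\eta(\Phi_s)\,D\Phi_s\,ds.
\]
The derivative $\partial_i^2\Phi_t$ vanishes at $t=0$ and solves the same linear equation with the source $D^2\eta(\partial_i\Phi_t,\partial_i\Phi_t)$. Hence $|\partial_i^2\Phi_t|\leq C\eps\int_0^t\kappa_{t-s}\kappa_s^2\,ds\leq C\eps\kappa_t^2t$. Because $D\xi$ is bounded, \eqref{eq:growth} holds as well.

Finally, take $p\in\partial\Omega$ and $t>0$ so small that $\Lip\Phi_t\leq2$. By \eqref{eq:gap}, the ball $B_t(\Phi_{-t}(p))$ misses $\Omega$. Its center is within $O(t)$ of $p$. So $\Omega^\cc$ has positive lower density at $p$, and $p$ is regular by Wiener's criterion.
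\end{proof}

The penalty must confine the sup-convolution to the gap \eqref{eq:gap}, yet have a small Hessian relative to its gradient. We construct it in Appendix~\ref{app:radial}.

\begin{lemma}\label{lem:penalty}
For each $\alpha>0$, there exist $M\geq1$ and $\Lambda\in C^2(B_1)$ such that $\Lambda(z)\to\infty$ as $|z|\to1$ and, writing $P:=1+|\nabla\Lambda|^2$,
\begin{equation}\label{eq:penalty}
\frac1M\leq\Lambda\leq M\sqrt P\qquad\text{and}\qquad D^2\Lambda\leq KI\quad\text{for }K:=\min\Big\{MP,\frac{\alpha P^2}{\Lambda}\Big\}.
\end{equation}
\end{lemma}

\subsection{Uniqueness on transverse domains}
If $u$ is a solution, then $U:=\log u\leq0$ satisfies
\begin{equation}\label{eq:log}
-\Delta U=g(U)+|\nabla U|^2,\qquad g(\tau):=e^{-\tau}f(e^\tau).
\end{equation}
On $(-\infty,0]$, the function $g$ is nonnegative, bounded, and Lipschitz. As $g'(0)=f'(1)<0$, we have $g'\leq-c_0<0$ on some interval $[-\delta,0]$. As $f$ is positive, $g$ has a positive infimum on $(-\infty,-\delta]$. Hence there exists $L_0>0$ such that
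\begin{equation}\label{eq:structure}
\frac{g(\tau')-g(\tau)}{\tau'-\tau}\leq L_0\,g(\tau)^2-c_0\quad\text{for all }\tau<\tau'\leq0.
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:transverse}}]
Let $G:=\max\{1,\sup_{\tau\leq0}g(\tau)\}$ and $\alpha:=(4dL_0G^2)^{-1}$, and take $\Lambda$ and $M$ from Lemma~\ref{lem:penalty}. Choose $T\geq\max\{M,R(f,d,1/2)\}$, with $R$ as in Lemma~\ref{lem:deep}(i), so large that $\omega_T\not\equiv0$. These choices, and all constants $C$ and $c$ below, depend only on $f$ and $d$.

Let $\Omega$ be $\eps$-transverse with $0<\eps\leq\eps_0$, and take $\Phi_t$ from Lemma~\ref{lem:flow}. By \eqref{eq:gap}, $\Omega$ contains a ball of radius $T$. So $\ou$ lies above a translate of $\omega_T$, and a solution exists. Suppose $u$ and $v$ are solutions with $v>u$ at some point. We will deduce that $\eps\geq c$, which proves the theorem.

\emph{Step 1: a contact point.} Let $U:=\log u$ and $V:=\log v$. For $y\in\Omega$, $z\in B_1$, and $0<t\leq T$, the point $\Phi_t(y)+tz$ lies in $\Omega[t]$ by \eqref{eq:gap}. We may thus define
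\[
\Psi(y,z,t):=V(y)-U\big(\Phi_t(y)+tz\big)-t\Lambda(z).
\]
If $v(y)>u(y)$, then $\Psi(y,0,t)>0$ for small $t$. At the other end, $\Psi(y,z,T)\leq\log2-T/M<0$. Given $\mu\in(0,1)$ to be chosen below, set
\[
\sigma:=\sup\big\{t\langle y\rangle^{-\mu}:\Psi(y,z,t)\geq0\text{ for some }z\in B_1\big\}\in(0,T].
\]
Along a maximizing sequence $(y_n,z_n,t_n)$, the $y_n$ are bounded and the $t_n$ are bounded away from $0$. So the points $\Phi_{t_n}(y_n)+t_nz_n$ stay in a compact subset of $\Omega$, on which $U$ is bounded. Since $\Psi\geq0$, it follows that $V(y_n)$ and $\Lambda(z_n)$ are bounded. Now $v$ vanishes continuously on $\partial\Omega$ and $\Lambda$ blows up on $\partial B_1$. Hence the supremum is attained at some $(y_0,z_0,t_0)\in\Omega\times B_1\times(0,T)$.

From now on, let $t=t(y):=\sigma\langle y\rangle^\mu$ and $X(y,z):=\Phi_{t(y)}(y)+t(y)z$. For $y$ near $y_0$ we have $t(y)<T$, and $\Psi(y,z,t')<0$ whenever $t(y)<t'\leq T$. Therefore
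\[
\Theta(y,z):=V(y)-U\big(X(y,z)\big)-t(y)\Lambda(z)
\]
has a local maximum at $(y_0,z_0)$, where it vanishes. We evaluate everything below at this point, with $U$ and its derivatives taken at $X(y_0,z_0)$. Write $\kappa:=\kappa_{t_0}$ and $Q:=Q_{t_0}$.

\emph{Step 2: first derivatives.} We have $|\nabla t|+|\Delta t|\leq C\mu t/\langle y\rangle$. By \eqref{eq:growth}, the terms in $D_yX$ and $\Delta_yX$ that involve derivatives of $t$ are therefore at most $C(1+C')\mu t$. We fix $\mu$ at the outset so that $(1+C')\mu\leq\eps$. Then \eqref{eq:distortion} gives
\begin{equation}\label{eq:errors}
D_yX=\kappa(Q+tN)\ \text{ with }|N|\leq C\eps,\qquad|\Delta_yX|\leq C\eps\kappa^2t,\qquad|\nabla t|+|\Delta t|\leq C\eps t.
\end{equation}
Let $q:=\nabla U$. The conditions $\nabla_z\Theta=0$ and $\nabla_y\Theta=0$ read
\[
\nabla\Lambda=-q\qquad\text{and}\qquad\nabla V=(D_yX)^\top q+\Lambda\nabla t.
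\]
In particular, $P=1+|q|^2$. Using $\Lambda\leq M\sqrt P$, $\kappa\geq1$, and $t\leq T$, we obtain
\begin{equation}\label{eq:first}
\kappa^{-2}|\nabla V|^2\leq|q|^2+C\eps tP.
\end{equation}

\emph{Step 3: second derivatives.} Given $\theta\geq0$, set $\zeta_i:=\kappa(\theta Q-N)e_i$ for $1\leq i\leq d$. Along the line $s\mapsto(y_0+se_i,z_0+s\zeta_i)$, the first two derivatives of $X$ at $s=0$ are
\[
\kappa(1+t\theta)Qe_i\qquad\text{and}\qquad\partial_{y_i}^2X+2(\partial_it)\zeta_i.
\]
The second derivative of $\Theta$ along each line is nonpositive. In it, the cross terms $2(\partial_it)(q+\nabla\Lambda)\cdot\zeta_i$ vanish. Summing over $i$ and using the orthogonality of $Q$,
\[
\Delta V\leq\kappa^2(1+t\theta)^2\Delta U+q\cdot\Delta_yX+\Lambda\Delta t+tK\sum_{i=1}^d|\zeta_i|^2.
\]
We have $\sum|\zeta_i|^2\leq\kappa^2(2d\theta^2+C\eps^2)$ and $K\leq MP$. So by \eqref{eq:errors},
\begin{equation}\label{eq:second}
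\kappa^{-2}\Delta V\leq(1+t\theta)^2\Delta U+2dtK\theta^2+C\eps tP.
\end{equation}

\emph{Step 4: the equation.} Let $b:=-\Delta U=g(U)+|q|^2\geq0$. Since $g\geq0$ and $\kappa\geq1$, \eqref{eq:log} and \eqref{eq:first} yield $-\kappa^{-2}\Delta V\leq g(V)+|q|^2+C\eps tP$. Inserting this in \eqref{eq:second} and dividing by $t$, we find
\[
2\theta b-2dK\theta^2\leq\frac{g(V)-g(U)}t+C\eps P.
\]
Take $\theta:=b/(2dK)$. Because $\Theta=0$, we have $V-U=t\Lambda>0$, and \eqref{eq:structure} gives
\begin{equation}\label{eq:key}
\frac{b^2}{2dK}+c_0\Lambda\leq L_0\Lambda\,g(U)^2+C\eps P.
\end{equation}
Now $g(U)P\leq Gb$, while $\Lambda\leq\alpha P^2/K$ by the definition of $K$. Our choice of $\alpha$ thus ensures that
\[
L_0\Lambda\,g(U)^2\leq\frac{\alpha L_0G^2b^2}K=\frac{b^2}{4dK}.
\]
We absorb this term in \eqref{eq:key} and use $b\geq|q|^2$, $K\leq MP$, and $\Lambda\geq1/M$ to conclude that
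\[
\frac{|q|^4}{4dMP}+\frac{c_0}M\leq C\eps P.
\]
Since $|q|^4/P+1\geq P/2$, the left side is at least $cP$. So $\eps$ is bounded below by a positive constant depending only on $f$ and $d$, as claimed.
\end{proof}

\subsection{Star-shaped and dilated domains}\label{sec:examples}
To verify transversality, we use one observation. If a segment issuing from $p\in\partial\Omega$ in direction $e$ lies in $\Omega^\cc$, then it misses every ball in $\Omega$. Hence
\begin{equation}\label{eq:segment}
e\cdot\nu\leq0\quad\text{for all inner normals $\nu$ at }p.
\end{equation}
For instance, suppose $\Omega^\cc$ is star-shaped about each point of $B_\rho$; up to translation, these are the strongly exterior-star domains of~\cite{BG}. Then $(x-p)\cdot\nu\leq0$ for all $x\in B_\rho$, so $p\cdot\nu\geq\rho$. The field $\xi(x)=x/\rho$ shows that $\Omega$ is $0$-transverse.

Similarly, suppose that near $p$, the domain is the epigraph in a unit direction $e$ of a function with Lipschitz constant $\ell$. Applying \eqref{eq:segment} to the cone below $p$, we obtain
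\begin{equation}\label{eq:cone}
e\cdot\nu\geq(1+\ell^2)^{-1/2}\geq(1+\ell)^{-1}.
\end{equation}
Such local directions can be glued together.

\begin{lemma}\label{lem:glue}
Let $c,r>0$ and $\Sigma\subset\partial\Omega$. Suppose each $p\in\Sigma$ has a unit vector $e_p$ such that $e_p\cdot\nu\geq c$ for all inner normals at points of $\partial\Omega\cap B_r(p)$. Then there is a vector field $\eta$ with $\Lip\eta\leq C_d/(cr)$ such that $\eta\cdot\nu\geq0$ on $\partial\Omega$ and $\eta\cdot\nu\geq1$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\{p_j\}$ be a maximal $r/2$-separated subset of $\Sigma$, and set
\[
\eta(x):=\frac2c\sum_j\Big(1-\frac{|x-p_j|}r\Big)_+e_{p_j}.
\]
Every point of $\Sigma$ is within $r/2$ of some $p_j$, and the overlap of the balls $B_r(p_j)$ is bounded in terms of $d$. The stated properties follow.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:examples}(i)} and \textup{(ii)}]
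Suppose $\Omega$ is star-shaped about each point of $B_\rho$, where $\rho=1/\eps_*$. If $p\in\partial\Omega$ and $x\in B_\rho$, the ray from $p$ in direction $p-x$ lies in $\Omega^\cc$. By \eqref{eq:segment}, $-p\cdot\nu\geq\rho$. So $\Omega$ is $\eps_*$-transverse, with $A=0$ and $\eta(x)=-x/\rho$.

The hypothesis in (ii) means that there are $r,\ell>0$ such that in each ball $B_r(p)$ with $p\in\partial\Omega_0$, the domain $\Omega_0$ coincides with a rotated epigraph of Lipschitz constant at most $\ell$. By \eqref{eq:cone} and Lemma~\ref{lem:glue}, $\kappa\Omega_0$ is $\eps_*$-transverse once $\kappa\geq C_d(1+\ell)/(r\eps_*)$. In both cases Theorem~\ref{thm:transverse} applies.
\end{proof}

\section{Epigraphs}\label{sec:epigraphs}

Now let $\Omega=\{x_d>\phi(x')\}$ and let $f$ be positive. Each of our two methods applies in this setting.

\subsection{Transverse epigraphs}
A vertical field of linear growth can keep up with slopes of linear growth.

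\begin{proof}[Proof of Corollary~\textup{\ref{cor:examples}(iii)}]
Applying \eqref{eq:cone} in shrinking neighborhoods of $p\in\partial\Omega$, we find $e_d\cdot\nu\geq(1+C+\eps_*|p|)^{-1}$. So the field $\xi(x)=(1+C+\eps_*|x|)e_d$ makes $\Omega$ $\eps_*$-transverse.
\end{proof}

Following~\cite{BG}, a uniformly $C^{2,\gamma}$ epigraph with $\phi\in C^{2,\gamma}_{\mathrm{loc}}$ is \emph{asymptotically uniformly Lipschitz} if there exists $\ell$ such that each of its locally uniform limits at infinity is $\R^d$ or a rotated epigraph of Lipschitz constant at most $\ell$.

\begin{proposition}
An asymptotically uniformly Lipschitz epigraph is $\eps$-transverse for every $\eps>0$.
\end{proposition}

\begin{proof}
Let $c:=\frac12(1+\ell)^{-1}$ and $r:=C_d/(c\eps)$. If $p_n\in\partial\Omega$ and $|p_n|\to\infty$, uniform smoothness provides a subsequence along which $\Omega-p_n$ converges, with local $C^1$ convergence of the boundaries. The limit satisfies \eqref{eq:cone} for a single direction $e$. Hence the hypothesis of Lemma~\ref{lem:glue} holds with $\Sigma=\partial\Omega\setminus B_R$ once $R$ is large. Let $\eta$ be the resulting field. The function $e_d\cdot\nu$ is positive and continuous on $\partial\Omega$, so it has a positive lower bound on $\partial\Omega\cap B_R$. Thus $\xi=\eta+ke_d$ satisfies Definition~\ref{def:transverse} for a large constant $k$.
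\end{proof}

\subsection{Generic uniqueness}
Translations do not weaken the reaction as dilations do, so Lemma~\ref{lem:exchange} cannot compare two solutions of the same problem in an epigraph. It does order the solutions of different problems.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:generic}}]
By scaling, solutions in $\kappa\Omega$ correspond to solutions in $\Omega$ with the reaction $\lambda f$, where $\lambda=\kappa^2$. All of these are saturated by Lemma~\ref{lem:deep}(i). Proposition~\ref{prop:min} therefore provides a smallest and a largest one, $\uu_\lambda\leq\ou_\lambda$, and both are $\lambda$-minimizers.

Let $\lambda<\lambda'$. We apply Lemma~\ref{lem:exchange} to the reaction $\lambda'f$ and the ratio $\lambda/\lambda'$, with $u=\uu_{\lambda'}$ and $v=\ou_\lambda$. Because $f(s)\geq c\min\{s,1-s\}$ on $[0,1]$, we now have $m\geq c'w^2$ everywhere. Taking $R$ large in \eqref{eq:exchange}, we get $w\equiv0$. That is,
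\[
\ou_\lambda\leq\uu_{\lambda'}\quad\text{whenever }\lambda<\lambda'.
\]
Fix $x_0\in\Omega$. The open intervals $(\uu_\lambda(x_0),\ou_\lambda(x_0))$ are pairwise disjoint, so at most countably many are nonempty. For every other $\lambda$, the strong maximum principle gives $\uu_\lambda\equiv\ou_\lambda$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:ES} reduces uniqueness in any exterior-star domain to the absence of unsaturated solutions. When $d\geq3$, we have located the threshold only within the class of compact obstacles.

\begin{question}
Given an unbounded star-shaped obstacle in dimension $d\geq3$, for which $\beta$ does uniqueness hold for all monostable reactions with $f(s)\sim cs^\beta$?
\end{question}

For epigraphs, a gap remains between Corollary~\ref{cor:examples}(iii) and the examples of~\cite{Ji}.

\begin{question}
How fast must $|\nabla\phi|$ grow for uniqueness to fail? Can the exceptional set in Theorem~\ref{thm:generic} be infinite?
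\end{question}

Finally, the proof of Theorem~\ref{thm:transverse} uses the Dirichlet condition to keep the contact point inside $\Omega$.

\begin{question}
Is there an analogue of Theorem~\ref{thm:transverse} for Robin boundary conditions?
\end{question}

\appendix

\section{Two radial constructions}\label{app:radial}

We first build the penalty, using its slope as a parameter.

\begin{proof}[Proof of Lemma~\textup{\ref{lem:penalty}}]
Fix $n\geq\max\{1,1/\alpha\}$ and let $H\geq1$ be large. For $s\geq0$, write $P:=1+s^2$ and $\ell:=1+\log P\leq P$, and define
\[
h(s):=\frac{2n\ell^{n-1}}P+H^2e^{-Hs},\qquad r(s):=\int_0^sh,\qquad k(s):=1+\int_0^s\tau h(\tau)\,d\tau.
\]
Then $r_\infty:=r(\infty)$ is finite. Integrating each term of $h$, we find
\[
\ell^n\leq k\leq\ell^n+1\leq C_n\sqrt P\qquad\text{and}\qquad r\geq H(1-e^{-Hs})\geq\frac H2\min\{s,1\}.
\]
Define $\Lambda_0$ on $B_{r_\infty}$ by $\Lambda_0(z):=k(s)$ when $|z|=r(s)$. It blows up at the boundary. Its radial derivative is $k'/r'=s$, a $C^1$ function of $|z|$ that vanishes at $0$. So $\Lambda_0\in C^2$, $|\nabla\Lambda_0|=s$, and the eigenvalues of $D^2\Lambda_0$ are $1/h$ and $s/r$. These satisfy
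\[
\frac1h\leq P,\qquad\frac kh\leq\frac{2\ell^nP}{2n\ell^{n-1}}\leq\alpha P^2,\qquad\frac sr\leq\frac{2\sqrt P}H\leq2P,\qquad\frac{ks}r\leq\frac{2C_nP}H.
\]
The last quantity is at most $\alpha P^2$ once $H\geq2C_n/\alpha$. Now set $\Lambda(z):=r_\infty^{-1}\Lambda_0(r_\infty z)$. This rescaling preserves both $\nabla\Lambda_0$ and $\Lambda_0D^2\Lambda_0$, so \eqref{eq:penalty} holds for some $M$.
\end{proof}

To produce an unsaturated solution, we prescribe its tail and read off the reaction.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:critical}(ii)}]
Let $h$ be a smooth positive function on $[1,\infty)$ that is constant near $1$ and is a multiple of $r^{-(d-2)\beta}$ for large $r$. Since $(d-2)\beta>d$, the function $r^{d-1}h$ is integrable. Define
\[
u(r):=\int_r^\infty\rho^{1-d}\int_1^\rho s^{d-1}h(s)\,ds\,d\rho\quad\text{for }r\geq1,
\]
and scale $h$ so that $u(1)=1/2$. Then $u'(1)=0$, $u$ decreases strictly to $0$, and $-(r^{d-1}u')'=r^{d-1}h$. Define $f$ on $(0,1/2]$ by $f(u(r)):=h(r)$. It is smooth, positive, and constant near $1/2$.

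In the variable $\tau=r^{2-d}$, for large $r$ we have
\[
u=c_1\tau-c_2\tau^{1+\delta}\qquad\text{and}\qquad h=c_3\tau^\beta,\qquad\text{where }\delta:=\beta-\tfrac d{d-2}>0
\]
and $c_1,c_2,c_3>0$. Thus $\tau$ is a $C^{1,\gamma}$ function of $u$ near $0$ for some $\gamma>0$. It follows that $f$ is $C^{1,\gamma}$ up to $0$ and $f(s)\sim cs^\beta$. Extend $f$ smoothly beyond $1/2$ to a monostable reaction.

Now continue $u$ to $r<1$ by solving $-(r^{d-1}u')'=r^{d-1}f(u)$. As long as $u>0$, the quantity $r^{d-1}u'$ is positive and grows as $r$ decreases. Since $r^{1-d}$ is not integrable at $0$, $u$ reaches zero at some $r_0\in(0,1)$. Then $u(|x|)$ solves \eqref{eq:main} in $\{|x|>r_0\}$ and is bounded by $1/2$. The saturated solution from Theorem~\ref{thm:ES} is a second solution.
\end{proof}

\end{document}
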